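\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sst}{SU(3)$\times$SU(3)}
\newcommand{\head}[1]{\vskip .4cm\underline{\emph{#1}}\par\nopagebreak\vskip .2cm\noindent}

\begin{document}

\begin{center}
{\Large\bf Consistency of type II reductions}\\[3mm]
{\Large\bf on SU(3)$\times$SU(3) structures}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}
\begin{quote}
Reductions of type II supergravity on \sst{} structures to four-dimensional $N=2$ gauged supergravity are considered. We prove that all bosonic solutions lift to ten dimensions if and only if the expansion forms are independent of the moduli and close exactly under the twisted exterior derivative. No symmetry and no further condition on the intrinsic torsion is needed. Then we determine all the scalar manifolds that can occur. Finally, we construct consistent truncations on infinitely many compact manifolds which are not contained, even locally, in any truncation defined by a generalized $G$-structure with constant singlet intrinsic torsion.
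\end{quote}

\section{Introduction}

A general class of $N=2$ compactifications of type II supergravity is obtained from six-manifolds with an \sst{} structure on $T\oplus T^*$. The two pure spinors and the RR fields are expanded on a finite set of internal forms, which may depend on the moduli and need not be closed \cite{GLW,KPM,CB}. The bosonic four-dimensional action was derived by Cassani \cite{C}, together with a formula for its potential in terms of the pure spinors. That paper left open whether the solutions of the reduced theory solve the ten-dimensional equations, that is, whether the truncation is \emph{consistent}. It also pointed out that a pure spinor formula for the full Ricci tensor would help to decide this.

Positive answers were found for nearly K\"ahler manifolds and coset spaces \cite{KP,CKP}. They are now understood as cases of a theorem of Cassani, Josse, Petrini and Waldram \cite{CJPW}: if a generalized $G$-structure has constant singlet intrinsic torsion, then the truncation to all the $G$-singlets is consistent. This condition is the starting point of the classifications in five and four dimensions \cite{JMPW,JPP}. It also accounts for truncations on branes \cite{LSW}, and it underlies recent work on subsectors of maximal supergravity that are not selected by a symmetry \cite{PV,RST}.

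However, the condition is only known to be sufficient. It cannot show that a given reduction is inconsistent, and a classification based on it is complete only if no other mechanism exists. The purpose of this paper is to settle the matter for the reductions of \cite{C}. We obtain three results.
\begin{enumerate}
\item The reduction is consistent if and only if the expansion forms do not depend on the moduli and their twisted exterior derivatives close exactly on the same forms, with the charges of the gauging as coefficients.
\item The pairs of special K\"ahler manifolds arising in consistent reductions are precisely those of Table~\ref{tab}. Here consistency is the only hypothesis.
\item Constant singlet torsion is not necessary. There are infinitely many compact smooth manifolds with a consistent $N=2$ truncation that is neither a singlet truncation in the sense of \cite{CJPW} nor a subsector of one. We know of no earlier compact example with this property.
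\end{enumerate}

A remark on the scope is needed. As in \cite{C}, we treat the bosonic two-derivative theory, with no warping, no localized sources and no NSNS vectors. Sphere reductions with non-abelian gauge groups, which \cite{CJPW} does cover, are therefore outside our class.

The paper is organized as follows. Section~\ref{setup} defines the ansatz and states the criterion. In section~\ref{RR} the RR equations are used to prove that it is necessary. Sufficiency is proved in section~\ref{NS}, where we also derive a formula for the Ricci tensor. Section~\ref{class} contains the classification and section~\ref{ex} the compact examples. We conclude in section~\ref{disc}. An appendix constructs the local four-dimensional solutions used in section~\ref{RR}.

\section{Democratic supergravity on \sst{} structures}\label{setup}

We adopt the conventions of \cite{C} and write the formulas for type IIA. The proof for type IIB is the same, after exchanging even and odd forms in the RR expansion and reversing the sign in the four-dimensional self-duality relation. The manifold $M_6$ is compact and connected. Coordinates on $M_4\times M_6$ are $(x^\mu,y^m)$.

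\subsection{Ten-dimensional equations}

Let $\hat H=H^{\rm fl}+d\hat B$, with $H^{\rm fl}$ a closed 3--form on $M_6$, and write the total RR field strength as $\hat{\bf F}=e^{\hat B}\hat{\bf G}$. In the democratic formulation \cite{Dem} the RR equations are
\be\label{RR10}
(d-H^{\rm fl}\wedge)\hat{\bf G}=0\;,\qquad \hat{\bf F}=\lambda(*\hat{\bf F})\;,
\ee
where $\lambda=(-)^{[\frac{k+1}{2}]}$ on $k$--forms. The NSNS equations follow by varying, at fixed $\hat{\bf G}$,
\be\label{S10}
S=\frac12\int e^{-2\phi}\Big(\hat R*1+4\,d\phi\wedge*d\phi-\frac12\hat H\wedge*\hat H\Big)-\frac18\int[\hat{\bf F}\wedge*\hat{\bf F}]_{10}\;.
\ee

\subsection{Pure spinors and their deformations}

On $M_6$ we use the Mukai pairing $\langle A,C\rangle=[\lambda(A)\wedge C]_6$ and the operators
\be
\dd=d-H^{\rm fl}\wedge\;,\qquad *_b=e^{-b}*\lambda\,e^{b}\;.
\ee
The form $\langle A,*_bC\rangle$ is symmetric and positive, and $\int\langle\dd A,C\rangle=\int\langle A,\dd C\rangle$. The symbol $\Gamma$ denotes the Clifford action $\iota_\xi+\zeta\wedge$ of an arbitrary element of $T\oplus T^*$. It can be moved across the Mukai pairing at the cost of a sign.

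An \sst{} structure is a pair of pure spinors $\Phi_\pm$ which define a positive metric $g$, a 2--form $b$ and a dilaton $\phi$, and satisfy
\be\label{compat}
\langle\Phi_+,\Gamma\Phi_-\rangle=\langle\bar\Phi_+,\Gamma\Phi_-\rangle=0\;,\qquad
i\langle\Phi_+,\bar\Phi_+\rangle=i\langle\Phi_-,\bar\Phi_-\rangle=8e^{-2\phi}vol_6=:\varrho\;.
\ee

It is convenient to regard the polyforms at a point as a fermionic Fock space with vacuum $\Phi_+$. The gamma matrices acting from the left on bispinors give three creators $\theta^i$ and three annihilators $\bar\theta_i$. Those acting from the right give $\psi^i$ and $\bar\psi_i$. Let $U_{p,q}$ be the space of states with $p$ $\theta$'s and $q$ $\psi$'s. Then $\Phi_-$ spans $U_{0,3}$. Complex conjugation and the Mukai pairing both relate $U_{p,q}$ to $U_{3-p,3-q}$, and
\be\label{starU}
*_b=-i(-)^p\quad\text{on }U_{p,q}\;.
\ee
The states $\Gamma\Phi_\pm$ and $\Gamma\bar\Phi_\pm$ span the `triplets'. The remaining states are the $U_{p,p}$, which are even forms, and the $U_{p,3-p}$, which are odd. The exchange $\psi\leftrightarrow\bar\psi$ swaps the roles of $\Phi_+$ and $\Phi_-$, so algebraic statements need only be proved for one of them.

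Let $\mathfrak p\subset\mathfrak{so}(6,6)$ be the 36-dimensional space of real bilinears with one left and one right gamma matrix. Its complexification is $\mathfrak p_+\oplus\mathfrak p_-\oplus\bar{\mathfrak p}_+\oplus\bar{\mathfrak p}_-$, where
\be\label{ppm}
\mathfrak p_+=\{(A_+)_{ij}\,\theta^i\psi^j\}\;,\qquad \mathfrak p_-=\{(A_-)_{ij}\,\theta^i\bar\psi_j\}\;.
\ee
The four components of an element are detected by acting on $\Phi_+,\Phi_-,\bar\Phi_+,\bar\Phi_-$ respectively. Every variation of $(g,b)$ at fixed $\varrho$ is generated by a unique $P\in\mathfrak p$ through
\be\label{Pvar}
\delta\Phi_\pm=P\Phi_\pm\;,\qquad \delta *_b=[P,*_b]=2P*_b\;.
\ee
The metric on the space O(6,6)/O(6)$\times$O(6) of pairs $(g,b)$ is \cite{CB,C}
\be\label{norm}
\|P\|^2:=\frac18g^{mp}g^{nq}(\delta g_{mn}\delta g_{pq}+\delta b_{mn}\delta b_{pq})=-\sum_\pm\frac{\langle P\Phi_\pm,P\bar\Phi_\pm\rangle}{\langle\Phi_\pm,\bar\Phi_\pm\rangle}\;.
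\ee
A general variation of the structure also includes a rescaling and an O(6)$\times$O(6) rotation. These do not change $(g,b)$, and they contribute neither to the $U_{1,1}$ part of $\delta\Phi_+$ nor to the $U_{1,2}$ part of $\delta\Phi_-$.

\subsection{The truncation ansatz}

The four-dimensional theory is specified by two connected special K\"ahler manifolds $\mathscr M_\pm$ of complex dimension $b^\pm$, and by a set of charges. We work in coordinate patches. Let $V=V_+\oplus V_-$ be the sum of the two real symplectic spaces, with pairing $(\,,)$, and let $X_+(t)$, $X_-(z)$ be the holomorphic sections. We set
\be
e^{-K_\pm}=i(X_\pm,\bar X_\pm)\;,\qquad L_\pm=e^{K_\pm/2}X_\pm\;,\qquad D_aX_\pm=(\partial_a+\partial_aK_\pm)X_\pm\;.
\ee
The vectors $X_\pm,D_aX_\pm$ span a Lagrangian subspace of $V_\pm\otimes\mathbb C$, and form a basis together with their conjugates. The period matrices are encoded in the complex structure $\JJ$ on $V$ which equals $-i$ on $X_\pm$ and $+i$ on $D_aX_\pm$. We denote by $u^\alpha$ real coordinates on $\mathscr M_+\times\mathscr M_-$, and by $h_{\alpha\beta}du^\alpha du^\beta$ the sum of the two metrics $g_{a\bar b}=-ie^{K}(D_aX,\overline{D_bX})$. The NSNS charges form a constant map $Q:V_\pm\to V_\mp$ with $Q^2=0$ and $(Qv,w)=(v,Qw)$.

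The expansion forms are a linear map $\Sigma$ from $V_+$ and $V_-$ to real even and odd polyforms on $M_6$. It may depend smoothly on $u$, and is normalized by $\int\langle\Sigma v,\Sigma w\rangle=(v,w)$. The ansatz is
\be\label{ansatz}
\begin{gathered}
ds^2=g_{\mu\nu}(x)dx^\mu dx^\nu+g_{mn}dy^mdy^n\;,\qquad \hat B=B(x)+b\;,\\
\Phi_\pm=\sqrt8\,e^{-\varphi}\,\Sigma L_\pm\;,\qquad \hat{\bf G}=\sqrt2\,\sum_{p=0}^4\Sigma G_p\;.
\end{gathered}
\ee
Here $u$ and $\varphi$ are functions of $x$. The $p$--form $G_p$ on $M_4$ takes values in $V_+$ for even $p$ and in $V_-$ for odd $p$, and its legs are written to the left of the internal ones. Our only further assumption is that $\Phi_\pm$ form an \sst{} structure for every $u$. This structure supplies $g_{mn}$, $b$ and $\phi$.

With $F=e^BG$, the four-dimensional RR equations of \cite{C} are
\be\label{RR4}
dG_{p-1}+(-)^pQG_p=0\;,\qquad F=-*\lambda(\JJ F)\;.
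\ee
They imply $G_0\in c+QV_-$, where $c\in\ker Q$ is the RR flux. The equations for $g_{\mu\nu},B,\varphi,u$ follow by varying, at fixed $G$, the string frame pseudo-action
\be\label{S4}
\begin{split}
S_4={}&\int vol_4\,e^{-2\varphi}\Big[\frac12R_4+2(\partial\varphi)^2-\frac1{24}H_{\mu\nu\sigma}H^{\mu\nu\sigma}-h_{\alpha\beta}\partial_\mu u^\alpha\partial^\mu u^\beta-\cl U\Big]\\
&-\frac14\sum_p\int(F_p,\wedge*\JJ F_p)\;,
\end{split}
\ee
\be\label{U}
\cl U=2\sum_\pm(QL_\pm,\JJ Q\bar L_\pm)-8|(QL_+,L_-)|^2-8|(QL_+,\bar L_-)|^2\;.
\ee
The NSNS potential of \cite{C} is $e^{2\varphi}\cl U$. The action given there results from solving half of (\ref{RR4}) in terms of potentials. It has the same Einstein and scalar equations as (\ref{S4}), since dual field strengths contribute equally to the corresponding variations of $S_4$. By keeping the democratic form we avoid the assumptions on $b^\pm$ and on the rank of $Q$ that were made in that step.

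\subsection{The consistency criterion}

Fix the flux $c$. We call the reduction \emph{consistent} if (\ref{ansatz}) maps every local solution of the four-dimensional equations to a solution of the ten-dimensional ones. In the next two sections we prove that \emph{the reduction is consistent if and only if}
\be\label{crit}
\frac{\partial\Sigma}{\partial u^\alpha}=0\qquad\text{and}\qquad \dd\,\Sigma=\Sigma\,Q\;.
\ee
In \cite{GLW,C} both relations are required only inside the integrated pairing with the expansion forms. Consistency thus amounts to their holding pointwise. Notice that (\ref{crit}) does not involve $c$, the Hodge star or any covariant derivative.

\section{The RR sector}\label{RR}

\subsection{Necessity of the criterion}

Let $\Delta=\dd\Sigma-\Sigma Q$. On a solution of (\ref{RR4}), the part of the first equation in (\ref{RR10}) with $p$ legs along $M_4$ reduces to
\be\label{defect}
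du^\alpha\wedge(\partial_\alpha\Sigma)G_{p-1}+(-)^p\Delta G_p=0\;.
\ee
Choose any point $u_0$, tangent vector $n^\alpha$, and vectors $v\in V_+$, $w\in V_-$. In appendix~\ref{app} we construct a local solution with $u(0)=u_0$ whose pull-back to $x^0=0$ satisfies, at the origin,
\be\label{jet}
du^\alpha=n^\alpha dx^3\;,\quad G_1=w\,dx^1\;,\quad G_2=v\,dx^1\wedge dx^2\;,\quad G_3=0\;.
\ee
The $1$ and $12$ components of (\ref{defect}) give $\Delta w=\Delta v=0$. The $13$ and $123$ components give $n^\alpha\partial_\alpha\Sigma\,w=n^\alpha\partial_\alpha\Sigma\,v=0$. Hence consistency implies (\ref{crit}).

From now on we assume (\ref{crit}).

\subsection{Special geometry at a point of $M_6$}

We show that there is a moduli-independent volume form $\varpi$, of total volume one, such that for all $v,w\in V$
\begin{align}
\langle\Sigma v,\Sigma w\rangle&=(v,w)\,\varpi\;,\qquad \varrho=8e^{-2\varphi}\varpi\;,\label{pt1}\\
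\langle\Sigma v,\Gamma\,\Sigma w\rangle&=0\;,\label{pt2}\\
*_b\,\Sigma&=\Sigma\,\JJ\;.\label{pt3}
\end{align}
In particular the absence of triplets and the constancy of the Mukai ratios, which are assumed in \cite{C}, are automatic.

These relations settle the RR sector. The first equation in (\ref{RR10}) follows from (\ref{crit}) and (\ref{RR4}). The second one reads $\Sigma F=-*_b\Sigma\,(*\lambda F)$ on a product metric \cite{C}, and by (\ref{pt3}) it is the self-duality relation in (\ref{RR4}).

\head{Proof of relations (\ref{pt1})--(\ref{pt3})}
The equality of the norms in (\ref{compat}) reads $i\langle\Sigma L_+,\Sigma\bar L_+\rangle=i\langle\Sigma L_-,\Sigma\bar L_-\rangle$. The left side is independent of $z$ and the right side of $t$. Hence both equal a fixed volume form $\varpi$, and
\be
\langle\Sigma X_+,\Sigma\bar X_+\rangle=(X_+,\bar X_+)\,\varpi\;.
\ee
Differentiating in $t$ and $\bar t$ proves (\ref{pt1}) when $v$ is in the span of $X_+,\partial_aX_+$ and $w$ is in the conjugate span. If both lie in the first span, the right side of (\ref{pt1}) vanishes. So does the left side, because $\Sigma v$ and $\Sigma w$ are then tangent to the cone of pure spinors at $\Phi_+$, and thus have $p+q\le2$. This proves (\ref{pt1}).

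Differentiating the first two conditions in (\ref{compat}) with respect to the independent variables $t,\bar t,z$, and taking conjugates, gives (\ref{pt2}). Therefore $\Sigma V$ has no triplet components. Now $\Sigma D_aX_+$ is tangent to the cone, has no triplets, and has zero pairing with $\bar\Phi_+$. So it lies in $U_{1,1}$. Likewise $\Sigma D_aX_-\in U_{1,2}$. Comparing (\ref{starU}) with the definition of $\JJ$ gives (\ref{pt3}).

\section{The NSNS sector}\label{NS}

The difficulty here is that the internal Einstein and $b$--field equations have 36 components at each point of $M_6$, while only $2(b^++b^-)$ fields are kept. We show that all the terms without four-dimensional derivatives of $(g,b)$ are bilinear in the expansion forms, and that such bilinears cannot source the discarded modes.

\subsection{The moduli space inside O(6,6)/O(6)$\times$O(6)}\label{geod}

Fix $y\in M_6$ and define $P_\alpha\in\mathfrak p$ by $\partial_\alpha*_b=2P_\alpha*_b$. Differentiating (\ref{pt3}) we find
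\be\label{Pp}
P_\alpha\Sigma=\Sigma\,p_\alpha\;,\qquad p_\alpha=-\tfrac12(\partial_\alpha\JJ)\JJ\;,
\ee
where $p_\alpha$ does not depend on $y$. For a holomorphic direction $t^a$, differentiating $\JJ X_+=-iX_+$ and its conjugate gives $p_aX_+=D_aX_+$ and $p_a\bar X_+=0$. Moreover $p_aV_-=0$. Hence the $P_a$ span a subspace $\cl T_+\subset\mathfrak p_+$ of dimension $b^+$. In the same way $\mathscr M_-$ gives $\cl T_-\subset\mathfrak p_-$. At the point $y$ we have
\be\label{graded}
\Sigma V_\pm\otimes\mathbb C=\mathbb C\Phi_\pm\oplus\cl T_\pm\Phi_\pm\oplus\overline{\cl T_\pm\Phi_\pm}\oplus\mathbb C\bar\Phi_\pm\;,
\ee
and (\ref{Pp}) implies
\be\label{closure}
\cl T_\pm\cl T_\pm\Phi_\pm\subset\overline{\cl T_\pm\Phi_\pm}\;,\qquad \cl T_+\cl T_-\Phi_-=\bar{\cl T}_+\cl T_-\Phi_-=0\;.
\ee

We draw two consequences. First, \emph{the map $u\mapsto(g,b)(u,y)$ is a totally geodesic isometric immersion for every $y$}. It is isometric by (\ref{norm}) and (\ref{pt1}). The Levi-Civita derivative of $P_\beta$ along $u^\alpha$ in the symmetric space is the projection of $Y=\partial_\alpha P_\beta$ on $\mathfrak p$, namely $\frac12(Y+*_bY*_b)$. By (\ref{pt3}) and (\ref{Pp}) this operator preserves $\Sigma V$. It therefore sends $\Phi_\pm$ into $\cl T_\pm\Phi_\pm$, and so it is a combination of the $P_\alpha$.

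Secondly, write any $P\in\mathfrak p$ as $P=\epsilon^\alpha P_\alpha+P^\perp$, with $P^\perp$ orthogonal to all the $P_\alpha$. Then
\be\label{key}
\langle\Sigma v,P\,\Sigma w\rangle=\epsilon^\alpha\,(v,p_\alpha w)\,\varpi\qquad\text{for all }v,w\in V\;.
\ee

\head{Proof of relation (\ref{key})}
By (\ref{pt1}) and (\ref{Pp}) we only need to show that $P^\perp$ does not contribute. Take $v,w\in V_+\otimes\mathbb C$. The components of $P^\perp$ in $\mathfrak p_-$ and $\bar{\mathfrak p}_-$ change $p-q$ and drop out. By conjugation it suffices to treat its component $N\in\mathfrak p_+$. In view of (\ref{norm}), orthogonality means $\langle\overline{\cl T_+\Phi_+},N\Phi_+\rangle=0$. The symmetric form $\langle\cdot,N\cdot\rangle$ on (\ref{graded}) can only pair $U_{0,0}$ with $U_{2,2}$, or $U_{1,1}$ with itself. The first pairing vanishes by orthogonality. For the second, take $A,A'\in\cl T_+$. Since $\mathfrak p_+$ is abelian,
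\be
\langle A\Phi_+,NA'\Phi_+\rangle=\langle A\Phi_+,A'N\Phi_+\rangle=-\langle A'A\Phi_+,N\Phi_+\rangle=0\;,
\ee
where the last step uses (\ref{closure}).

\subsection{The Ricci tensor}

In this subsection the \sst{} structure is arbitrary. Let $H=H^{\rm fl}+db$ be the internal 3--form and define
\be
\begin{gathered}
\cl S_6=R_6-\tfrac1{12}H_{mnp}H^{mnp}+4\nabla^2\phi-4\,\partial_m\phi\,\partial^m\phi\;,\\
m_1\varrho=\langle\dd\Phi_+,\Phi_-\rangle\;,\qquad m_2\varrho=\langle\dd\Phi_+,\bar\Phi_-\rangle\;,\qquad \Psi=\bar m_1\Phi_-+\bar m_2\bar\Phi_-\;,\\
\cl W=\frac14\sum_\pm\langle\dd\Phi_\pm,*_b\,\dd\bar\Phi_\pm\rangle-(|m_1|^2+|m_2|^2)\varrho\;.
\end{gathered}
\ee
Then
\be\label{scalar}
\cl S_6=-16\,\frac{\cl W}{\varrho}+\sum_{k=1,2}\Big[4|r_k|^2-2e^{2\phi}\nabla_m(e^{-2\phi}r_k^m)\Big]\;,
\ee
where the real vectors $r_k$ vanish if $\dd\Phi_\pm$ contain no triplets. The case $r_k=0$ is the formula of \cite{C}, and the extension to general structures is due to L\"ust, Marchesano, Martucci and Tsimpis \cite{LMMT}. We rederive it below, because we must vary it in directions that do not preserve $r_k=0$. The result of this variation is the following. If $\dd\Phi_\pm$ contain no triplets, then for every $P\in\mathfrak p$
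\be\label{ricci}
\begin{split}
&\frac\varrho8\Big[\delta g_{mn}\Big(R^{mn}+2\nabla^m\nabla^n\phi-\frac14H^{mpq}H^n{}_{pq}\Big)-\frac12\delta b_{mn}\,e^{2\phi}\nabla_p(e^{-2\phi}H^{pmn})\Big]\\
&\quad=\re\Big\{\sum_\pm\big[\langle P\Phi_\pm,\dd*_b\dd\bar\Phi_\pm\rangle+\langle\dd\Phi_\pm,P*_b\dd\bar\Phi_\pm\rangle\big]-4\langle P\Phi_+,\dd\Psi\rangle-4\langle\dd\Phi_+,P\Psi\rangle\Big\}\,,
\end{split}
\ee
where $\delta g,\delta b$ are the variations generated by $P$. As these are arbitrary, (\ref{ricci}) determines the whole Ricci tensor. An expression in terms of Spin(6) spinors was given in \cite{CSW}. What matters for us is that (\ref{ricci}) involves only $\dd$ and $*_b$.

\head{Proof of relations (\ref{scalar}) and (\ref{ricci})}
Write $e^b\Phi_\pm=8e^{-\phi}\eta^1_+\eta^{2\dag}_\pm$ with unit spinors. Define, with the upper sign on $\eta^1$ and the lower on $\eta^2$,
\be
\cl D_m=\nabla_m\mp\tfrac18H_{mnp}\gamma^{np}\;,\qquad \cl D=\gamma^m(\nabla_m-\partial_m\phi)\mp\tfrac1{24}H_{mnp}\gamma^{mnp}\;.
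\ee
We use two known identities. The first is the bispinor form of $\dd$ \cite{GMPT,C}, and the second is the Lichnerowicz formula with closed torsion \cite{CSW}:
\begin{gather}
\tfrac14e^{\phi}e^b\dd\Phi_\pm=\cl D\eta^1_+\eta_\pm^{2\dag}\pm\cl D_m\eta^1_+\eta_\pm^{2\dag}\gamma^m\pm\eta^1_+(\cl D\eta^2_\pm)^\dag+\gamma^m\eta^1_+(\cl D_m\eta^2_\pm)^\dag\;,\label{bisp}\\
\cl D^2\eta-e^{2\phi}\cl D^m(e^{-2\phi}\cl D_m\eta)=-\tfrac14\cl S_6\,\eta\;.\label{lich}
\end{gather}
For each of the two spinors we decompose
\be
\cl D\eta_+=s\,\eta_-+r_m\gamma^m\eta_+\;,\qquad \cl D_m\eta_+=iq_m\eta_++\chi_m\;,
\ee
with $r,q$ real and $\chi_m$ orthogonal to $\eta_+$. Contracting (\ref{lich}) with $\eta_+^\dag$ gives, for $k=1,2$,
\be\label{lich2}
\tfrac14\cl S_6=|s_k|^2+|r_k|^2-|q_k|^2-|\chi_k|^2-e^{2\phi}\nabla_m(e^{-2\phi}r_k^m)\;.
\ee
Next we take the norm of (\ref{bisp}), using $\sum_\pm\eta_\pm^\dag\gamma^m\gamma^n\eta_\pm=2g^{mn}$ and $\eta_-^\dag\gamma^m\eta_+=0$. We obtain
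\be\label{norms}
\sum_\pm\langle\dd\Phi_\pm,*_b\dd\bar\Phi_\pm\rangle=\frac\varrho2\sum_k\big(|s_k|^2+|\chi_k|^2+|q_k|^2+|r_k|^2\big)\;,\qquad \sum_k|m_k|^2=\frac14\sum_k|s_k|^2\;.
\ee
The terms $|q_k|^2+|r_k|^2$ are the contribution of the triplets, so $r_k=0$ when these are absent. From (\ref{norms}), $-16\cl W/\varrho=2\sum_k(|s_k|^2-|\chi_k|^2-|q_k|^2-|r_k|^2)$. Comparison with the sum of the two equations (\ref{lich2}) proves (\ref{scalar}).

Now multiply (\ref{scalar}) by $\varrho$, integrate over $M_6$, and vary as in (\ref{Pvar}) with an arbitrary $P(y)$. The divergence integrates to zero, and $|r_k|^2$ has zero first variation at $r_k=0$. Thus $-\frac18\delta\int\varrho\,\cl S_6=2\,\delta\int\cl W$. The first expression is the integral of the left side of (\ref{ricci}), by the standard variation of the NSNS action at fixed $\varrho$. The second is the integral of the right side, once $\dd$ is moved off $P\Phi_\pm$ by parts. Neither integrand contains derivatives of $P$, so they agree pointwise.

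\subsection{Equations of motion}

We now complete the proof of sufficiency. Keep $g_{\mu\nu}$, $B$ and $\hat{\bf G}$ as in (\ref{ansatz}), but let $g_{mn},b,\phi$ depend arbitrarily on $x$ and $y$. After integrations by parts, (\ref{S10}) becomes
\be\label{block}
\begin{split}
S={}&\int vol_4\int\frac\varrho8\Big[\frac12R_4+\frac12(\partial_\mu\log\varrho)^2-\frac1{24}H_{\mu\nu\sigma}H^{\mu\nu\sigma}-\|\partial_\mu(g,b)\|^2+\frac12\cl S_6\Big]\\
&-\frac14\sum_p\int F_p^{\mathbb A}\wedge*F_p^{\mathbb B}\int\langle\Sigma_{\mathbb A},*_b\Sigma_{\mathbb B}\rangle\;,
\end{split}
\ee
where $\mathbb A,\mathbb B$ label a basis of $V$. On the ansatz, $\dd\Phi_\pm$ lie in $\Sigma V\otimes\mathbb C$ and have no triplets. Then (\ref{scalar}) gives $\cl S_6=-2\,\cl U$ at every point, and $S$ reduces to $S_4$. We examine the three types of equations in turn.

\head{Internal components}
Vary (\ref{block}) around the ansatz by $P(x,y)=\epsilon^\alpha(x,y)P_\alpha+P^\perp$, with compact support in $x$. There are three contributions.
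\begin{itemize}
\item The kinetic term gives the inner product of $P$ with the $\sigma$--model field equation of the map $x\mapsto(g,b)$. The immersion of subsection~\ref{geod} is totally geodesic and isometric. Hence this is the inner product of $\epsilon^\alpha$ with the $\sigma$--model field equation of $u(x)$.
\item The term $\cl S_6$ gives (\ref{ricci}). Here $m_1,m_2$ are constant on $M_6$. By (\ref{crit}) and (\ref{pt3}), every term on the right side has the form $\langle\Sigma v,P\Sigma w\rangle$ with $v,w$ independent of $y$.
\item The RR term has this form too, because $\delta*_b=2P*_b$.
\end{itemize}
Using (\ref{key}) we conclude that $P^\perp$ drops out and
\be
\delta S=\int vol_4\int\varpi\;\epsilon^\alpha(x,y)\,\cl E_\alpha(x)\;.
\ee
When $\epsilon^\alpha$ is independent of $y$, the variation $\epsilon^\alpha P_\alpha$ stays within the ansatz. So $\cl E_\alpha=0$ is the equation for $u^\alpha$ following from $S_4$, and it implies $\delta S=0$ for every $P$.

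\head{External components and dilaton}
Let $\hat{\cl R}_{MN}=\hat R_{MN}+2\nabla_M\nabla_N\phi-\frac14\hat H_{MPQ}\hat H_N{}^{PQ}$. Since $\varrho=8e^{-2\varphi}\varpi$ and the immersion is isometric,
\be
\hat{\cl R}_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\varphi-\tfrac14H_{\mu\sigma\tau}H_\nu{}^{\sigma\tau}-2h_{\alpha\beta}\partial_\mu u^\alpha\partial_\nu u^\beta
\ee
is independent of $y$. The same holds for $e^{2\phi}\nabla_M(e^{-2\phi}\hat H^{M\mu\nu})=e^{2\varphi}\nabla_\sigma(e^{-2\varphi}H^{\sigma\mu\nu})$. It also holds for the dilaton equation, whose internal part is $\cl S_6=-2\,\cl U$. The RR sources for $g_{\mu\nu}$ and $B_{\mu\nu}$ depend on $y$ only through $\langle\Sigma v,*_b\Sigma w\rangle=(v,\JJ w)\varpi$. Each of the three Euler--Lagrange densities is therefore $\varpi$ times a function of $x$. Its integral over $M_6$ is the corresponding equation of $S_4$, so it vanishes on four-dimensional solutions.

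\head{Mixed components}
These have no four-dimensional counterpart, and we show that they hold identically. The RR sources for $g_{\mu m}$ and $B_{\mu m}$ contain one internal contraction or wedge. They are thus combinations of $\langle\Gamma\Sigma v,*_b\Sigma w\rangle$, which vanish by (\ref{pt2}) and (\ref{pt3}). Because $\partial_\mu\log\varrho$ is independent of $y$, the NSNS terms are
\be\label{mixed}
\hat{\cl R}_{\mu m}=\tfrac12e^{2\phi}\nabla^n(e^{-2\phi}\partial_\mu g_{mn})-\tfrac14H_m{}^{pq}\partial_\mu b_{pq}\qquad\text{and}\qquad \nabla^n(e^{-2\phi}\partial_\mu b_{mn})\;.
\ee
Integrating by parts, both vanish if and only if $\partial_\mu(g,b)$ is orthogonal to all the gauge variations $\delta g=\cl L_\xi g$, $\delta b=\iota_\xi H+d\zeta$, in the metric $\int\varrho\,\|\cdot\|^2$. On the pure spinors these variations act as $\delta\Phi_\pm=\dd(\Gamma\Phi_\pm)+\Gamma\dd\Phi_\pm$. By (\ref{norm}), the relevant inner products are proportional to
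\be
\int\langle\Sigma D_aX_\pm,\delta\bar\Phi_\pm\rangle=\int\langle\Sigma QD_aX_\pm,\Gamma\bar\Phi_\pm\rangle+\int\langle\Sigma D_aX_\pm,\Gamma\,\dd\bar\Phi_\pm\rangle
\ee
and their conjugates. Both integrands on the right vanish by (\ref{pt2}). This completes the proof of the criterion (\ref{crit}).

\section{The allowed scalar manifolds}\label{class}

We now show that \emph{a pair $(\mathscr M_+,\mathscr M_-)$ occurs in a consistent reduction if and only if it is locally one of the pairs in Table~\ref{tab}}. In particular both manifolds are locally symmetric and $b^++b^-\le9$. If neither is a point, then $b^++b^-\le7$.

The spaces themselves are familiar from the Jordan algebra construction \cite{GST} and from truncations of $N=8$ supergravity \cite{ADF}, and lists of this kind were obtained in \cite{JPP} under the singlet hypothesis. The new point is that consistency alone excludes everything else. Section~\ref{ex} shows that this cannot be deduced by reducing to the singlet case.

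\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c||c|l|}
\hline
Type & $\mathscr M_+$ & $b^+$ & $\cl T_+^\vee$ & Allowed $\mathscr M_-$ \\
\hline\hline
point & & 0 & $\mathsf M_{\mathbb C}$ & all types\\
$\mathsf H_1$ & $\mathbb{CH}^1$ & 1 & $\mathsf S_4$ & $\mathsf H_1,\mathsf H_2,\mathsf C,\mathsf S_1,\ldots,\mathsf S_4$\\
$\mathsf H_2$ & $\mathbb{CH}^2$ & 2 & $\mathsf H_2$ & $\mathsf H_1,\mathsf H_2$\\
$\mathsf H_3$ & $\mathbb{CH}^3$ & 3 & point & \\
$\mathsf C$ & $\frac{SU(1,1)}{U(1)}$ & 1 & $\mathsf M_{\mathbb R}$ & $\mathsf H_1,\mathsf C,\mathsf S_1,\mathsf S_2,\mathsf S_3,\mathsf M_{\mathbb R}$\\
$\mathsf S_n$, $n=1,2,3$ & $\frac{SU(1,1)}{U(1)}\times\frac{SO(2,n)}{SO(2)\times SO(n)}$ & $n+1$ & $\mathsf S_{4-n}$ & $\mathsf H_1,\mathsf C,\mathsf S_1,\ldots,\mathsf S_{4-n}$\\
$\mathsf S_4$ & $\frac{SU(1,1)}{U(1)}\times\frac{SO(2,4)}{SO(2)\times SO(4)}$ & 5 & $\mathsf H_1$ & $\mathsf H_1$\\
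$\mathsf M_{\mathbb R}$ & $\frac{Sp(6,\mathbb R)}{U(3)}$ & 6 & $\mathsf C$ & $\mathsf C$\\
$\mathsf M_{\mathbb C}$ & $\frac{SU(3,3)}{S(U(3)\times U(3))}$ & 9 & point & \\
\hline
\end{tabular}
\caption{Special K\"ahler manifolds of consistent reductions. In every row $\mathscr M_-$ may also be a point. The types $\mathsf H_n$ have a quadratic prepotential and the other non-trivial types a cubic one.}\label{tab}
\end{center}
\end{table}

\subsection{Reduction to a matrix problem}

We regard $\cl T_\pm$ as spaces of $3\times3$ matrices through (\ref{ppm}), and set $A^\sharp=({\rm adj}\,A)^\dag$. The components of $A^2\Phi_+$ are the $2\times2$ minors of $A$. The state $A_+A_-\Phi_-$ is proportional to $(A_+A_-^T)_{ik}\theta^i\theta^k\Phi_-$, and $\bar A_+A_-\Phi_-$ to $(A_+^\dag A_-)_{jl}\bar\psi_j\bar\psi_l\Phi_-$. So (\ref{closure}) becomes
\be\label{matrix}
\cl T_\pm^\sharp\subset\cl T_\pm\;,\qquad A_+A_-^T\ \text{ and }\ A_+^\dag A_-\ \text{ symmetric for all }A_\pm\in\cl T_\pm\;.
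\ee
A change of frames acts as $A_+\to k_1A_+k_2^\dag$, $A_-\to k_1A_-k_2^T$, with $k_1,k_2\in U(3)$.

These data determine the special geometry. A pure spinor near $\Phi_+$ is a multiple of $e^A\Phi_+$, with $A$ quadratic in the creators. It lies in (\ref{graded}) exactly when $A\in\cl T_+$. Hence $A$ is a local coordinate on $\mathscr M_+$, the holomorphic section is $e^A\Phi_+$, and
\be\label{Kdet}
K_+=-\log\det(1-A^\dag A)\;,\qquad A\in\cl T_+\;.
\ee

Conversely, every solution of (\ref{matrix}) is realized by constant forms on $T^6$. Define $\Sigma V_\pm$ by (\ref{graded}) and take the sections $e^{A_\pm}\Phi_\pm$ for small $A_\pm$. They are compatible provided (\ref{pt2}) holds. Since (\ref{graded}) has no triplets, the only cases to check are, up to conjugation, $\langle A_+\Phi_+,\Gamma A_-\Phi_-\rangle$ and $\langle\bar A_+\bar\Phi_+,\Gamma A_-\Phi_-\rangle$. The first equals $-\langle\Phi_+,([A_+,\Gamma]+\Gamma A_+)A_-\Phi_-\rangle$. It vanishes because $[A_+,\Gamma]\Phi_+$ is a triplet and $A_+A_-\Phi_-=0$. The second is treated in the same way. Then (\ref{crit}) holds with $Q=0$.

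\subsection{Solution of the matrix problem}

\head{Subspaces closed under $\sharp$}
If all the elements of $\cl T$ have rank at most one, they share an image or a kernel. Then $\dim\cl T=n\le3$, and (\ref{Kdet}) gives the complex hyperbolic space $\mathbb{CH}^n$. This is type $\mathsf H_n$.

Otherwise $\cl T$ contains an invertible matrix, since $A+A^\sharp$ is invertible when $A$ has rank two. Maximize $\re\det A$ on the unit sphere of $\cl T$. The gradient of this function is $A^\sharp\in\cl T$, so at the maximum $A^\sharp$ is proportional to $A$. As $(A^\sharp)^\dag A=\det A\neq0$, the matrix $A$ is a multiple of a unitary one, and we can choose frames with $1\in\cl T$. The identities
\be
(1+A)^\sharp-1-A^\sharp=(\tr A-A)^\dag\;,\qquad (A^\sharp)^\dag=A^2-(\tr A)A+\tr{\rm adj}\,A
\ee
show that closure under $\sharp$ is now equivalent to closure under $A\mapsto A^\dag$ and $A\mapsto A^2$. Thus $\cl T=\mathfrak J\otimes\mathbb C$, where $\mathfrak J$ is a Jordan algebra of hermitian matrices containing $1$.

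The case $\mathfrak J=\mathbb R1$ is type $\mathsf C$. Any larger $\mathfrak J$ contains a spectral projector of rank one, which we take to be the matrix unit $E_{11}$. The anticommutator with $E_{11}$ splits $\mathfrak J$ into $\mathbb RE_{11}$, a real space $W\subset\mathbb C^2$ of off-diagonal blocks, and a space $\mathfrak J_0$ of $2\times2$ blocks. One has $ww^\dag\in\mathfrak J_0$ for $w\in W$, and $\mathfrak J_0W\subset W$. There are three cases.
\begin{itemize}
\item If $W=0$, then $\mathfrak J_0$ is spanned, after a rotation, by $1_2$ and the Pauli matrices $\sigma_1,\ldots,\sigma_{n-1}$, with $1\le n\le4$. This is type $\mathsf S_n$.
\item If $W$ spans a complex line, then $\mathfrak J_0$ is diagonal in a basis adapted to that line. Using $E_{33}$ instead of $E_{11}$ we return to the previous case.
\item If $W$ spans $\mathbb C^2$, the projectors in $\mathfrak J_0$ show that $W$ contains an orthonormal basis. In that basis $\mathfrak J_0$ contains all real symmetric matrices, so $W=\mathbb R^2$ or $W=\mathbb C^2$. Then $\mathfrak J$ consists of all real symmetric or all hermitian matrices. These are the types $\mathsf M_{\mathbb R}$ and $\mathsf M_{\mathbb C}$.
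\end{itemize}
In each case (\ref{Kdet}) is the K\"ahler potential of the symmetric domain in Table~\ref{tab}.

\head{Compatible pairs}
Let $\cl T_+^\vee$ be the space of all $A_-$ satisfying the second condition in (\ref{matrix}). For $\cl T_+=\mathbb CE_{11}$ it consists of the block diagonal matrices. For $\cl T_+={\rm span}(E_{11},E_{12})$ it is ${\rm span}(E_{23},E_{33})$, and for a full row it is zero. The transposed cases are analogous.

If $1\in\cl T_+$, the condition says that $AA_-$ is symmetric for all $A\in\mathfrak J$. For $\mathsf C$, $\mathsf M_{\mathbb R}$ and $\mathsf M_{\mathbb C}$ this gives respectively the symmetric matrices, $\mathbb C1$ and zero. For $\mathsf S_n$, recall that a $2\times2$ matrix $\beta\sigma_2$ is symmetric exactly when $\tr\beta=0$. Hence $A_-$ is block diagonal, with lower block $\beta\sigma_2$ and $\beta\in{\rm span}(\sigma_n,\ldots,\sigma_3)$. This gives the fourth column of the table.

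The last column lists the types contained in $\cl T_+^\vee$. The inclusions shown are evident from the normal forms. The others are excluded by dimension and rank. Indeed, among the types containing an invertible matrix, only $\mathsf S_4$ and $\mathsf M_{\mathbb C}$ contain a plane of rank one matrices, and only $\mathsf M_{\mathbb C}$ contains a three-dimensional space of them.

\subsection{Calabi--Yau reductions}

It has long been argued that Calabi--Yau moduli source massive modes \cite{DFPS}, while the SU(3)-singlet sector is consistent \cite{CJPW,LSS}. Our criterion gives a precise statement: \emph{on a compact three-fold with holonomy SU(3), the reduction on all the harmonic forms is inconsistent unless $h^{1,1}=1$ and $h^{2,1}\le1$.}

Suppose it is consistent. The dilaton is constant on $M_6$, so by (\ref{pt1}) the ratio $(J+s\om)^3/J^3$ is constant for every real harmonic $(1,1)$--form $\om$ and small $s$. Thus $\om$ has constant eigenvalues. At a point, these forms make up $\mathfrak J$. If $h^{1,1}>1$, one of them has eigenvalues $(1,0,0)$, and $J-2\om$ is an almost K\"ahler form for the Ricci-flat metric. By Sekigawa's theorem, a compact almost K\"ahler Einstein manifold with non-negative scalar curvature is K\"ahler \cite{Sek}. So $\om$ is parallel, contradicting the holonomy.

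Hence $h^{1,1}=1$. If $h^{2,1}\ge2$, Table~\ref{tab} shows that some complex structure deformation $A_-$ is invertible at a point. It is then invertible everywhere, because $\det A_-\propto\langle\Phi_-,A_-^3\Phi_-\rangle/\varrho$ is constant by (\ref{Pp}). It defines an isomorphism $T^{0,1}\cong T^{1,0}$. So the Euler number $2(h^{1,1}-h^{2,1})$ vanishes, which is a contradiction.

\section{Compact examples without singlet torsion}\label{ex}

In this section we construct \emph{infinitely many compact manifolds on which type IIA supergravity has a consistent truncation with $b^+=3$, $b^-=0$ and $Q\neq0$, not contained in any singlet truncation}. The relation between semi-flat $T^4$ fibrations and minimal surfaces in quadrics, which we use here, goes back to Baraglia's work on $G_2$ metrics \cite{Bar}.

\subsection{Construction}

Let $\om_0$ be the standard symplectic form on $T^4=\mathbb R^4/\mathbb Z^4$. On constant 2--forms define an inner product by $\alpha\wedge\beta=(\alpha\cdot\beta)\,\om_0^2$. The orthogonal complement of $\om_0$ is $\mathbb R^{2,3}$, on which Sp$(4,\mathbb R)$ acts as SO$_0(2,3)$. The quadric $f\cdot f=-1$ in it is the double cover of the pseudo-hyperbolic space $\mathbb H^{2,2}$.

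Let $C$ be a closed oriented surface of genus at least two. A representation of $\pi_1(C)$ in one of these groups is called maximal if its Toledo invariant is maximal. We need two results.
\begin{itemize}
\item For suitable $C$ there is a maximal representation $\kappa:\pi_1(C)\to{\rm Sp}(4,\mathbb Z)$ whose image is Zariski dense in Sp$(4,\mathbb R)$ (Audibert \cite{Aud}).
\item For every maximal representation in SO$_0(2,3)$ there is an equivariant spacelike embedding of the universal cover $\widetilde C$ in $\mathbb H^{2,2}$ with zero mean curvature (Collier, Tholozan and Toulisse \cite{CTT}).
\end{itemize}
Passing to a double cover of $C$ if necessary, we get a $\kappa$--equivariant map $f$ to the quadric. In the induced metric it satisfies $\nabla^2f=2f$. We define
\be
M_6=(\widetilde C\times T^4)/\pi_1(C)\;,\qquad H^{\rm fl}=0\;.
\ee
Both $\om_0$ and $f$ are globally defined 2--forms on $M_6$. Finite covers of $C$ preserve maximality and Zariski density, so we obtain infinitely many manifolds, with unbounded first Betti number.

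Let $\vartheta^1,\vartheta^2$ be an orthonormal coframe on $C$ and write $df=\vartheta^1\wedge f_1+\vartheta^2\wedge f_2$. The forms $\om_0,f_1,f_2$ are orthonormal and positive. They are therefore the hyperk\"ahler triple of a flat metric on the fibre, for which $f$ is anti-self-dual. We orient $C$ so that $f_1-if_2$ has type $(2,0)$ in the complex structure with K\"ahler form $\om_0$, and set
\be
\om_1=\tfrac12(\om_0+f)\;,\quad\om_2=\tfrac12(\om_0-f)\;,\quad\om_3=\vartheta^1\wedge\vartheta^2\;,\quad\Om=(\vartheta^1+i\vartheta^2)\wedge(f_1-if_2)\;.
\ee
Diagonalizing $f$, we find a local coframe $e^1,e^2$ along the fibres such that, with $e^3=\vartheta^1+i\vartheta^2$,
\be\label{frame}
\om_a=\tfrac i2\,e^a\wedge\bar e^a\quad\text{(no sum)}\;,\qquad\Om=e^1\wedge e^2\wedge e^3\;.
\ee
Since $\re\Om=df$ and $\im\Om=*_Cdf$, the equation $\nabla^2f=2f$ gives
\be\label{dforms}
d\om_1=-d\om_2=\tfrac12\re\Om\;,\qquad d\om_3=0\;,\qquad d\Om=2i\,(\om_1-\om_2)\wedge\om_3\;.
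\ee

We take as even forms $1$, $\om_a$, $\om_a\wedge\om_b$ and $\om_1\wedge\om_2\wedge\om_3$, and as odd forms $\re\Om$ and $\im\Om$. The pure spinors are $\Phi_+\propto e^{-t^a\om_a}$ and $\Phi_-\propto\Om$, with $\tau^a=\im t^a>0$. By (\ref{frame}) they define an SU(3) structure for every $t$, and by (\ref{dforms}) the criterion (\ref{crit}) is satisfied. Hence the truncation is consistent, for any RR flux $c\in\ker Q$. It gives the gauged STU model (type $\mathsf S_2$) coupled to the universal hypermultiplet, or to its tensor dual. Evaluating (\ref{U}) we find
\be\label{Uex}
\cl U=\frac{|t^1-t^2|^2+8\,\tau^1\tau^2}{4\,\tau^1\tau^2\tau^3}\;.
\ee

\subsection{Torsion not seen by the expansion forms}

Because $\om_0$ is constant, for $j,k=1,2$ we have $de^j=\cl A^j{}_k\wedge e^k+\cl B^{jk}\wedge\bar e^k$, where $\cl A$ is an anti-hermitian and $\cl B$ a symmetric matrix of 1--forms on $C$. The equation for $d\om_1$ gives $\cl A^1{}_2=0$ and $\cl B^{12}=\frac i2\bar e^3$. The one for $d\Om$ gives $\cl B^{kk}\wedge e^3=0$ and fixes $de^3$. Thus
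\be\label{struct}
\begin{aligned}
de^1&=i\alpha_1\wedge e^1+a_1\,e^3\wedge\bar e^1+\tfrac i2\,\bar e^3\wedge\bar e^2\;,\\
de^2&=i\alpha_2\wedge e^2+a_2\,e^3\wedge\bar e^2+\tfrac i2\,\bar e^3\wedge\bar e^1\;,\\
de^3&=i\alpha_3\wedge e^3\;,\qquad\qquad\alpha_1+\alpha_2+\alpha_3=0\;,
\end{aligned}
\ee
with real $\alpha_a$. The integrability conditions are
\be\label{integ}
\big(da_k-i(2\alpha_k-\alpha_3)a_k\big)\wedge e^3=0\;,\qquad d\alpha_k=\big(\tfrac12-2|a_k|^2\big)\om_3\;.
\ee
The functions $a_k$ drop out of (\ref{dforms}). As a check, we can see them cancel in the scalar curvature at $t^a=i$. The base has Gauss curvature $K_C=-1+2\sum|a_k|^2$, while the fibre metric $g_T$ has $\frac14\tr(g_T^{-1}\partial g_T)^2=2+4\sum|a_k|^2$. So $R_6=2K_C-\frac14\tr(g_T^{-1}\partial g_T)^2=-4$, in agreement with $R_6=-2\,\cl U$ and (\ref{Uex}).

We claim that \emph{$|a_1|$ and $|a_2|$ are not both constant on any open set}. Suppose they are. The surface $f$ solves an analytic elliptic equation, so the $|a_k|^2$ are real analytic, and they are then constant on all of $C$. By (\ref{integ}), $a_1a_2(e^3)^4$ is a holomorphic quartic differential. It must have a zero, as the genus is at least two. So one of the constants vanishes, say $a_2=0$.

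The fibre coframes $(e^1,e^2)$ adapted to $\om_1,\om_2$ form a U(1)$^2$ bundle over $\widetilde C$. This is a connected four-dimensional submanifold of Sp$(4,\mathbb R)$, invariant under $\kappa$. If $a_1=0$, call it $\cl F$. If $a_1\neq0$, let $\cl F$ be the circle subbundle on which $a_1$ is real and positive. On the latter, (\ref{integ}) gives $2\alpha_1=\alpha_3$. In both cases (\ref{struct}) expresses the Maurer--Cartan form on $\cl F$ in a coframe with constant coefficients. Therefore $\cl F$ lies in a coset of a connected subgroup of dimension three or four, and the image of $\kappa$ lies in a conjugate of that subgroup. It then normalizes a proper non-zero subalgebra of the simple algebra $\mathfrak{sp}(4,\mathbb R)$. This contradicts Zariski density and proves the claim.

\subsection{Comparison with generalized $G$-structures}

Take $c=0$, and let $\mathbb G(t,\varphi)$ be the $E_{7(7)}$ generalized metrics defined by the ansatz with all other fields set to zero. Consider a generalized $G$-structure with constant singlet intrinsic torsion, where $G$ is any compact subgroup of SU(8), possibly finite or trivial. By the definition of intrinsic torsion, it has a compatible connection $D$ whose torsion $\Theta$ is constant in adapted frames. If its singlet truncation \cite{CJPW} contains ours, then every $\mathbb G(t,\varphi)$ is constant in those frames as well. We prove that \emph{no such structure exists on any open subset of $M_6$}.

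Suppose one does, and work at $t^a=i$. Under SL$(2)\times$Spin$(6,6)$ one has ${\bf56}=({\bf2},{\bf12})\oplus({\bf1},{\bf32})$. The endomorphism $\mathbb G^{-1}\partial_\varphi\mathbb G$ acts as a Cartan generator of SL(2), and $T\oplus T^*$ is one of its eigenbundles. Let $T_a$ be the real 2--plane dual to $e^a$. The endomorphisms $\mathbb G^{-1}\partial_{\tau^a}\mathbb G$ split $T\oplus T^*$ further into the joint eigenbundles $T_a$ and $T_a^*$. All these bundles are therefore constant in adapted frames and are preserved by $D$. The same is true of the subalgebras $\mathfrak h_k=\mathfrak{so}(T_k\oplus T_k^*)\subset\mathfrak e_{7(7)}$, $k=1,2$.

For a section $\xi$ of $T_3$, the definition of the torsion \cite{CJPW} and $D\mathbb G=0$ give the generalized Lie derivative
\be\label{Lie}
\mathbb L_\xi\mathbb G=-\big(D\times_{\rm ad}\xi+\Theta(\xi)\big)\cdot\mathbb G\;.
\ee
The Killing product of $D\times_{\rm ad}\xi$ with $Y\in\mathfrak h_k$ is proportional to $Y^M{}_ND_M\xi^N$. It vanishes, because $D_M\xi\in T_3$ and $\mathfrak h_k$ annihilates $T_3$. Moreover $\mathfrak h_k$ is invariant under the Cartan involution defined by $\mathbb G$. Hence the projection of $\mathbb G^{-1}\mathbb L_\xi\mathbb G$ on $\mathfrak h_k$ comes from $\Theta(\xi)$ alone. It defines a linear map $T_3\to\mathfrak h_k$ with constant components in adapted frames, and so with constant norm.

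On the other hand, for a vector field $\mathbb L_\xi$ is the ordinary Lie derivative. The projection on $\mathfrak h_k$ is then the restriction of $\cl L_\xi g$ to $T_k$. From (\ref{struct}),
\be
(\cl L_\xi g)|_{T_k}=2\,\re\big(a_k\,e^3(\xi)\;\bar e^k\otimes\bar e^k\big)\;.
\ee
The norm of this map is a fixed non-zero multiple of $|a_k|$. So both $|a_k|$ would be constant on an open set, which we have excluded. Taking $G$ trivial shows in particular that the truncation is not a subsector of a generalized Scherk--Schwarz reduction, even a locally defined one.

\section{Discussion}\label{disc}

The four-dimensional theory of \cite{C} is a consistent truncation of type II supergravity exactly when (\ref{crit}) holds. The criterion is weaker than constant singlet torsion for a simple reason. By (\ref{ricci}), the field equations depend on the torsion only through the action of $\dd$ on the expansion forms. Components that act trivially on these forms, like the $a_k$ in (\ref{struct}), are restricted only by the Bianchi identities. Section~\ref{ex} shows that they can be non-constant on a smooth compact manifold.

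Several questions remain. We have not treated the fermions. Table~\ref{tab} determines the scalar manifolds, but not which charges $Q$ can be realized on a compact space. In our examples $\cl U$ is positive, so the equation for $\varphi$ allows no maximally symmetric vacuum. It would be interesting to know whether a compact truncation with an AdS vacuum can also lie outside the singlet framework. Finally, consistency refers here to the ansatz (\ref{ansatz}). An extension to warped reductions with NSNS vectors would require an $E_{7(7)}$ version of (\ref{key}) and (\ref{ricci}).

\appendix

\section{Local solutions of the four-dimensional theory}\label{app}

We construct the solution used in (\ref{jet}) from analytic data on the slice $x^0=0$. All the couplings in (\ref{RR4}) and (\ref{S4}) are real analytic, since $X_\pm$ are holomorphic. We use the Einstein frame and the gauge $g_{00}=-1$, $g_{0i}=B_{0i}=0$.

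On the slice we take $u^\alpha=u_0^\alpha+n^\alpha x^3$, $\varphi=0$, $B=0$ and $\partial_0u^\alpha=\partial_0\varphi=0$. For the pull-backs of the RR forms we choose
\be
G_0=c+x^1Qw\;,\quad G_1=w\,dx^1-x^1Qv\,dx^2\;,\quad G_2=v\,dx^1\wedge dx^2\;,\quad G_3=0\;.
\ee
Since $Q^2=0$ and $Qc=0$, these solve the pull-back of the first equation in (\ref{RR4}). The self-duality relation determines the components with a leg along $dx^0$, and imposes nothing else.

The equation for $B$ sets $d(e^{-4\varphi}*dB)$ equal to a constant multiple of $(G_0,G_2)-\frac12(G_1,\wedge G_1)$ \cite{C}. This 2--form is closed by (\ref{RR4}) and $(Qv,w)=(v,Qw)$. So the Gauss law can be solved for the pull-back of $e^{-4\varphi}*dB$ by the Poincar\'e lemma. None of the constraints considered so far involves the metric.

For the gravitational constraints, take a conformally flat spatial metric, and let the extrinsic curvature be the conformal Killing operator applied to a vector field. The four constraints become an analytic second order elliptic system for the conformal factor and the vector field. The Cauchy--Kovalevskaya theorem provides a solution near the origin.

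The remaining equations give $\partial_0$ of the spatial components of $G$, and $\partial_0^2$ of $g_{ij},B_{ij},\varphi,u^\alpha$. They are again of Cauchy--Kovalevskaya type, and have a local analytic solution. The constraints propagate in the usual way. For the RR fields this follows from the nilpotency of $d+(-)^pQ$, for $B$ from the closure of its source, and for the metric from the contracted Bianchi identity and the diffeomorphism invariance of $S_4$. The resulting solution satisfies (\ref{jet}).

\begin{thebibliography}{99}\small

\bibitem{GLW} M.~Gra\~na, J.~Louis and D.~Waldram, \emph{Hitchin functionals in $N=2$ supergravity}, hep-th/0505264; \emph{SU(3)$\times$SU(3) compactification and mirror duals of magnetic fluxes}, hep-th/0612237.

\bibitem{KPM} A.-K.~Kashani-Poor and R.~Minasian, \emph{Towards reduction of type II theories on SU(3) structure manifolds}, hep-th/0611106.

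\bibitem{CB} D.~Cassani and A.~Bilal, \emph{Effective actions and $N=1$ vacuum conditions from SU(3)$\times$SU(3) compactifications}, arXiv:0707.3125.

\bibitem{C} D.~Cassani, \emph{Reducing democratic type II supergravity on SU(3)$\times$SU(3) structures}, arXiv:0804.0595.

\bibitem{KP} A.-K.~Kashani-Poor, \emph{Nearly K\"ahler reduction}, arXiv:0709.4482.

\bibitem{CKP} D.~Cassani and A.-K.~Kashani-Poor, \emph{Exploiting $N=2$ in consistent coset reductions of type IIA}, arXiv:0901.4251.

\bibitem{CJPW} D.~Cassani, G.~Josse, M.~Petrini and D.~Waldram, \emph{Systematics of consistent truncations from generalised geometry}, arXiv:1907.06730.

\bibitem{JMPW} G.~Josse, E.~Malek, M.~Petrini and D.~Waldram, \emph{The higher-dimensional origin of five-dimensional $\cl N=2$ gauged supergravities}, arXiv:2112.03931.

\bibitem{JPP} G.~Josse, M.~Petrini and M.~Pico, \emph{Consistent truncations and generalised geometry: scanning through dimensions and supersymmetry}, arXiv:2512.03027.

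\bibitem{LSW} J.~Lin, K.~S.~Stelle and D.~Waldram, \emph{$Spin(n,n)\times\mathbb R^+$ generalised geometry and consistent truncations on branes}, arXiv:2603.24534.

\bibitem{PV} M.~Pico and O.~Varela, \emph{Consistent subsectors of maximal supergravity and wrapped M5-branes}, arXiv:2511.15892.

\bibitem{RST} A.~Rudra, C.~Sterckx and M.~Trigiante, \emph{Consistent truncations from duality symmetries and desingularization of orbifold uplifts}, arXiv:2604.09137.

\bibitem{Dem} E.~Bergshoeff, R.~Kallosh, T.~Ort\'in, D.~Roest and A.~Van Proeyen, \emph{New formulations of $D=10$ supersymmetry and D8--O8 domain walls}, hep-th/0103233.

\bibitem{LMMT} D.~L\"ust, F.~Marchesano, L.~Martucci and D.~Tsimpis, \emph{Generalized non-supersymmetric flux vacua}, arXiv:0807.4540.

\bibitem{CSW} A.~Coimbra, C.~Strickland-Constable and D.~Waldram, \emph{Supergravity as generalised geometry I: type II theories}, arXiv:1107.1733.

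\bibitem{GMPT} M.~Gra\~na, R.~Minasian, M.~Petrini and A.~Tomasiello, \emph{A scan for new $N=1$ vacua on twisted tori}, hep-th/0609124.

\bibitem{GST} M.~G\"unaydin, G.~Sierra and P.~K.~Townsend, \emph{Exceptional supergravity theories and the magic square}, Phys.\ Lett.\ B {\bf 133} (1983) 72.

\bibitem{ADF} L.~Andrianopoli, R.~D'Auria and S.~Ferrara, \emph{Supersymmetry reduction of $N$-extended supergravities in four dimensions}, hep-th/0110277.

\bibitem{DFPS} M.~J.~Duff, S.~Ferrara, C.~N.~Pope and K.~S.~Stelle, \emph{Massive Kaluza--Klein modes and effective theories of superstring moduli}, Nucl.\ Phys.\ B {\bf 333} (1990) 783.

\bibitem{LSS} J.~Lin, T.~Skrzypek and K.~S.~Stelle, \emph{Compactification on Calabi--Yau threefolds: consistent truncation to pure supergravity}, arXiv:2412.00186.

\bibitem{Sek} K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J.\ Math.\ Soc.\ Japan {\bf 39} (1987) 677.

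\bibitem{Bar} D.~Baraglia, \emph{$G_2$ geometry and integrable systems}, arXiv:1002.1767.

\bibitem{Aud} J.~Audibert, \emph{Maximal representations in lattices of the symplectic group}, arXiv:2307.06791.

\bibitem{CTT} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $SO_0(2,n)$}, arXiv:1702.08799.

\end{thebibliography}

\end{document}
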